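# One base point suffices: a short proof that Lipschitz and affine triangular flows preserve light tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaini, Kobyzev, Yu and Brubaker showed that Lipschitz maps, affine triangular flows with bounded scales and Lipschitz shifts, and increasing maps with eventually bounded slope cannot turn a light tail into a heavy one. They treat the three cases separately. We prove all three together in a few lines, by comparing $T(z)$ with the value of $T$ at one fixed point. A converse shows that the resulting growth bound is exactly the condition needed. The same comparison gives a short proof of their Jacobian result for spherical laws with unbounded target.

## 1. The theorem and earlier proofs

We use the definitions of [1]. A real random variable $Y$ is *right-light* if $\mathbb E e^{\lambda Y}<\infty$ for some $\lambda>0$. A random vector $Z$ is *light* if $\|Z\|$ is right-light, and *heavy* otherwise. The choice of norm does not matter, and we take $\|z\|=\max_j|z_j|$.

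Write $y^+=\max(y,0)$ and $z_{<j}=(z_1,\dots,z_{j-1})$. All maps are Borel, and $B$ and $M$ are positive constants.

The main result of [1] is stated there in three forms.

**Theorem A.**

- **(a)** ([1, Theorem 3].) Let $T:\mathbb R^d\to\mathbb R^m$ be $M$-Lipschitz. If $Z$ is light, so is $T(Z)$.
- **(b)** ([1, Theorem 4].) Let $T_j(z)=\sigma_j(z_{<j})z_j+\mu_j(z_{<j})$ for $1\le j\le d$, where $|\sigma_j|\le B$ and $\mu_j$ is $M$-Lipschitz. If $Z$ is light, so is $T(Z)$.
- **(c)** ([1, Theorem 2].) Let $T:\mathbb R\to\mathbb R$ be nondecreasing, and $M$-Lipschitz on $[z_0,\infty)$ for some $z_0\ge0$. If $Z$ is right-light, so is $T(Z)$.

Part (b) is not a special case of (a). If $\sigma_j(u)\ne\sigma_j(u')$, then $|T_j(u,t)-T_j(u',t)|\to\infty$ as $t\to\infty$, while the arguments stay a fixed distance apart. So an affine layer can be Lipschitz only if all its scales are constant. The lack of global Lipschitz bounds for affine couplings is noted in [9].

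### Earlier proofs

The arguments in [1] are as follows.

| Statement | Proof in [1] |
|---|---|
| Theorem 2 | Contradiction, a change of variables, and an integral split into three ranges |
| Theorem 3 | Contradiction, a change of variables, and the Lipschitz bound |
| Corollary 3 (an unbounded gradient) | Line integrals and a decomposition into $2^d$ orthants |
| Theorem 4 | Moment generating functions of all projections, written out for $d=2$ |

The last argument needs repair. It replaces $\sigma$ by $B$ and $\mu(z_1)$ by $Mz_1$ without regard to signs. For a standard Gaussian source with $\sigma=B=M=1$, $\mu(z_1)=-z_1$ and direction $(-1,1)/\sqrt2$, its displayed inequality reads $e^{5\lambda^2/4}\le e^{\lambda^2/4}$.

The simplest related argument I know is that of Wiese, Knobloch and Korn [2]. They use $\|T(z)\|\le\|T(0)\|+M\|z\|$ to bound the tails and moments of Lipschitz networks with i.i.d. inputs.

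Liang, Hodgkinson and Mahoney [3] treat finer tail classes using concentration functions, under a bi-Lipschitz assumption. They list the hypotheses of (b) as sufficient for Lipschitz continuity, which the observation above rules out. The papers [4] and [5] quote the result from [1]. For Gaussian or log-concave sources, [6, 7, 8] obtain quantitative results from concentration and Poincaré inequalities. Those tools do not apply to an arbitrary light source.

### What is new

1. Section 2 gives one direct proof of all of Theorem A and of Corollary 3 of [1], in every dimension. It uses no densities, splitting of integrals, projections or concentration inequalities. I know of no earlier complete proof of (b), and no proof of (c) this short.
2. Proposition B characterizes the maps that send every light density to a light law.
3. Theorem C proves the spherical Jacobian result [1, Proposition 6] for diffeomorphisms and unbounded targets, without quantile asymptotics. It includes the determinant claim, which is stated but not argued in [1].

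I claim no improvement for part (a) taken alone. Its known proof already rests on a single inequality, and I use that inequality. The simplification comes from seeing that it needs control of increments from only *one* point. Such control is also available in (b) and (c), where $T$ need not be Lipschitz.

## 2. The proof

**Proof of Theorem A.** Suppose that

$$W\le a+bY^+ \tag{1}$$

for constants $a\in\mathbb R$ and $b>0$. Then $e^{\lambda(W-a)/b}\le 1+e^{\lambda Y}$ for every $\lambda>0$. Taking expectations shows that $W$ is right-light whenever $Y$ is. Each part is an instance of (1).

**(a)** We have $\|T(z)\|\le\|T(0)\|+M\|z\|$.

**(b)** We have $|T_j(z)-T_j(0)|\le B|z_j|+|\mu_j(z_{<j})-\mu_j(0)|$. Hence $\|T(z)\|\le\|T(0)\|+(B+M)\|z\|$.

**(c)** We have $T(z)\le T(z_0)+Mz^+$, by monotonicity if $z\le z_0$ and by the Lipschitz bound if $z>z_0$. ∎

The derivative statements in [1] are the contrapositives, because a bounded derivative gives a Lipschitz bound by the mean value theorem. Explicitly, let $T$ be differentiable.

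- If $Z$ is light and $T(Z)$ is heavy, then some $\|\nabla T_i\|$ is unbounded. This is [1, Corollary 3].
- If $T:\mathbb R\to\mathbb R$ is increasing, $Z$ is right-light and $T(Z)$ is not, then for all $M,z_0>0$ there is $z>z_0$ with $T'(z)>M$. This is the first assertion of [1, Theorem 2].

## 3. The proof gives the full strength of the theorem

Nothing in this section is needed for the proof above.

**Monotonicity.** The triangular maps in [1] are increasing. Thus its hypothesis that $\sigma_j$ is bounded above means $0<\sigma_j\le B$, which (b) covers. Monotonicity cannot simply be dropped from the statements in [1]:

- The scale $\sigma_2(z_1)=-e^{z_1}$ is bounded above, but it makes a Gaussian source heavy.
- If $Z$ is minus the absolute value of a Cauchy variable, then $Z$ is right-light and $-Z$ is not.

For two-sided tails, part (a) with $d=1$ needs no monotonicity.

**Smaller domains.** If the map in (a) is defined only on a set containing the values of $Z$, choose any point $z_*$ of that set. Then $\|T(z)\|\le\|T(z_*)\|+M\|z_*\|+M\|z\|$, which again has the form (1).

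**Arbitrary sources.** It is remarked in [1] that the output tails cannot be heavier than the source tails. Inequality (1) makes this precise for every source:

$$\mathbb P(W>a+br)\le\mathbb P(Y>r)\qquad(r\ge0).$$

In particular, finite moments, sub-Gaussian bounds and power-law upper bounds all pass from source to output.

**Compositions.** Bounds of the form $\|T(z)\|\le a+b\|z\|$ are preserved under composition. So the conclusion holds for any finite stack of layers of types (a) and (b), including permutations and $1\times1$ convolutions.

**Projections.** The proof of Theorem 4 in [1] calls a vector light when all its projections are right-light. This is equivalent to the definition above, since

$$v\cdot z\le\|z\|\sum_j|v_j|,\qquad e^{\lambda\|z\|}\le\sum_j\bigl(e^{\lambda z_j}+e^{-\lambda z_j}\bigr).$$

Finally, the growth bound used in (a) and (b) is necessary.

**Proposition B.** *A map $T:\mathbb R^d\to\mathbb R^m$ sends every light density to a light law if and only if, for some $C$, we have $\|T(z)\|\le C(1+\|z\|)$ for Lebesgue-almost every $z$.*

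**Proof.** Sufficiency follows from (1). Suppose no such $C$ exists. For each $n\ge1$, choose a set $A_n$ of finite positive volume on which $\|T(z)\|>n^2(1+\|z\|)$. Let $Z$ have density

$$p(z)=c\,e^{-\|z\|}\sum_{n\ge1}2^{-n}\,\frac{\mathbf 1_{A_n}(z)}{\operatorname{vol}A_n},$$

where $c$ is the normalizing constant. Then $\mathbb Ee^{\|Z\|}=c$, so $Z$ is light.

Fix $\lambda>0$. Once $\lambda n^2\ge1$, we have $\lambda\|T(z)\|-\|z\|\ge\lambda n^2$ on $A_n$. Therefore $\mathbb Ee^{\lambda\|T(Z)\|}\ge c\,2^{-n}e^{\lambda n^2}$. Letting $n\to\infty$ shows that $T(Z)$ is heavy. ∎

This construction follows the classical method for proving that growth conditions on superposition operators are necessary; see [10].

Consequently, an affine triangular layer with continuous coefficients sends every light density to a light law **if and only if** every $\sigma_j$ is bounded and every $\mu_j$ grows at most linearly. These conditions clearly give the growth bound. Conversely, by continuity the bound holds everywhere. Put $z_k=0$ for $k>j$. Setting $z_j=0$ bounds $\mu_j$, and dividing by $z_j\to\infty$ bounds $\sigma_j$.

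## 4. The Jacobian result for spherical laws

Proposition 6 of [1] concerns the increasing triangular map from a spherical law to a heavier spherical law. It asserts that the Jacobian determinant and all diagonal entries of the Jacobian are unbounded. The argument there combines a formula for conditional laws of elliptical distributions with asymptotics of density-quantile functions. The base-point comparison avoids both.

In this section $|\cdot|$ is the Euclidean norm. A vector $X$ is *spherical* if $X=|X|\Theta$, where $\Theta$ is uniform on the unit sphere and independent of $|X|$.

**Theorem C.** *Let $\Omega$ be $\mathbb R^d$ or an open ball centred at $0$. Let $T:\Omega\to\mathbb R^d$ be triangular and $C^1$, with all $\partial_jT_j>0$. Let $Z$ take values in $\Omega$, and suppose that $X=T(Z)$ is spherical. Assume that $\det\nabla T$ is bounded, or that some $\partial_jT_j$ is bounded.*

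1. *If $Z$ is light, then $X$ is light.*
2. *If $Z$ is spherical, then for some $C$ and all large $r$,*
$$\mathbb P(|X|>r)\le C\,\mathbb P(C|Z|>r).$$

The second conclusion excludes every way in which an unbounded target can be heavier than the source in [1]. The target cannot have fewer finite moments or a smaller stretched-exponential order, and it cannot be unbounded when the source is bounded. The paper [1] also ranks two bounded laws by their behaviour at a finite endpoint. I do not treat that comparison.

Some regularity of $T$ is necessary. The increasing map $z\mapsto z+\operatorname{sign}(z)e^{\lfloor|z|\rfloor}$ has derivative $1$ almost everywhere, yet it sends the Laplace law to a heavy symmetric law.

We need one elementary estimate. For any fixed ball $U\subset\mathbb R^{j-1}$, there are $c_1,c_2>0$ such that, for all large $\rho$,

$$c_1\rho^{1-j}\le\mathbb P\bigl(\rho\Theta_{<j}\in U,\ \Theta_j\ge\tfrac12\bigr)\le\mathbb P(\rho\Theta_{<j}\in U)\le c_2\rho^{1-j}. \tag{2}$$

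Indeed, $\Theta_{<j}$ has density proportional to $(1-|u|^2)^{(d-j-1)/2}$ on the unit ball [11]. This density is continuous and positive near $0$, and $U/\rho$ has volume proportional to $\rho^{1-j}$. Given $\Theta_{<j}=u$ with $|u|\le\frac12$, the remaining coordinates are uniform on a sphere of radius at least $\sqrt3/2$. So the conditional probability of $\Theta_j\ge\frac12$ is bounded below, and (2) follows. For $j=1$, conditions on the first $j-1$ coordinates are void, here and below.

**Proof of Theorem C.** Choose $j$ with $\partial_jT_j$ bounded, or take $j=d$ if the determinant is bounded. Fix a closed ball $V\subset\mathbb R^{j-1}$ about $0$ with $V\times\{0\}\subset\Omega$.

In either case there is $M$ such that $\partial_jT_j(z)\le M$ whenever $z_{<j}\in V$. In the determinant case, this holds because $\prod_{i<d}\partial_iT_i$ is a positive continuous function of $z_{<d}$ alone, and so is bounded below on $V$. Comparing with the base point $z_j=0$ gives

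$$T_j(z)\le a+M|z|\quad\text{if } z_{<j}\in V,\qquad a=\max_{u\in V}|T_j(u,0)|. \tag{3}$$

The map $T_{<j}$ of the first $j-1$ variables is injective, because each component is strictly increasing in its last variable. By the inverse function theorem, $T_{<j}(V)$ contains a ball $U$. Thus $X_{<j}\in U$ implies $Z_{<j}\in V$.

Put $R=|X|$ and $S=|Z|$. For $r\ge4a$, define

$$E_r=\{R>r,\ X_{<j}\in U,\ X_j\ge R/2\}.$$

On $E_r$, inequality (3) gives $R/2\le R/4+MS$, so $R\le4MS$. Conditioning on $R$ and using the lower bound in (2), we obtain for large $r$

$$c_1\mathbb P(R>r)\le\mathbb E\bigl[R^{j-1};E_r\bigr]\le(4M)^{j-1}\,\mathbb E\bigl[S^{j-1};\ Z_{<j}\in V,\ 4MS>r\bigr]. \tag{4}$$

If $\mathbb Ee^{\lambda S}<\infty$, bound $S^{j-1}$ by a constant times $e^{\lambda S/2}$. The right side of (4) is then $O(e^{-\lambda r/(8M)})$, so $X$ is light.

If $Z$ is spherical, condition on $S$ and apply the upper bound in (2) to the ball $V$. The right side of (4) is then at most a constant times $\mathbb P(4MS>r)$. ∎
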